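\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\F{{\mathcal F}}
\def\H{{\mathcal H}}
\def\M{{\mathcal M}}
\def\N{{\mathcal N}}
\def\Q{{\mathcal Q}}
\def\eps{\varepsilon}
\def\wh{\widehat}
\def\ol{\overline}
\def\ip#1#2{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{\bf An explicit product state and the split property\\
for free massless finite helicity fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
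We give a short proof of the theorem of Longo, Morinelli, Preta and Rehren
that free massless fields of finite helicity have the split property. We
write down, in closed form, a product state for a local algebra and the
commutant of a larger one. It is the state of an ideal gas whose occupation
numbers are a suitable function of the harmonic oscillator on the spinor
space $\CC^2$. No restriction to the time axis, no decomposition of
representations and no nuclearity theorem is needed. One argument covers
integer and half-integer helicities and all bounded causally closed regions.
\end{abstract}

\section{Introduction}

Two laboratories at a positive spacelike distance should be able to prepare
their states independently. In algebraic quantum field theory this is
expressed by the split property: if the closure of a bounded region $O_1$
lies inside $O_2$, then there is a type I factor $\B$ with
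\[
\A(O_1)\subset\B\subset\A(O_2),
\]
cf.\ Definition \ref{def:split}. The Hilbert space is then a tensor product
in which $\A(O_1)$ acts on the first factor and $\A(O_2)'$ on the second.
Einstein causality alone does not guarantee this.

Buchholz \cite{B74} established the property for the massive free scalar
field by showing that a normal product state exists. The general theory of
split inclusions is developed in \cite{DAL,DL}. Most later verifications go
through nuclearity estimates \cite{BW,BDF}; see \cite{BJ} for massless scalar
fields and \cite{DH} for Dirac fields. For M\"obius covariant nets on the
circle, it is enough that $e^{-\beta L_0}$ be of trace class for all
$\beta>0$, where $L_0$ is the conformal Hamiltonian \cite{DLR,BDL}.

The split property for arbitrary finite helicity is the main theorem of
Longo, Morinelli, Preta and Rehren \cite[Thm.\ 5.6]{LMPR}. Their proof,
spelled out for integer helicity and double cones, has two halves. The first
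restricts the field to the time axis and decomposes the one-particle space
under the M\"obius and rotation groups, in order to compute
$\Tr e^{-\beta L_0}$. The second invokes \cite{BDL}, where the trace class
condition is led to the split property through the geometric action of the
modular groups, $L^2$-nuclearity and modular nuclearity. The first half can be
shortened by quoting the spectrum of $L_0$ from \cite{MT}, but this leaves the
second half untouched.

Here we replace both halves by a direct construction. Consider a Bose field,
and let $H\subset K$ be the real one-particle subspaces of the two regions.
The quasi-free state with covariance operator $\kappa\geq1$ has no
correlations between $H$ and the symplectic complement of $K$ exactly when
\[
i\kappa H\subset K .
\]
The vacuum, $\kappa=1$, fails this test. But if a unitary group $e^{itL}$
keeps $H$ inside $K$ for $|t|<\delta$, then so does every real average of
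these unitaries. Hence $\kappa$ may be any bounded real odd function of $L$
whose Fourier transform is supported in $(-\delta,\delta)$. We take a smoothed
sign function that lies above $1$ on the spectrum of $L$ and tends to $1$
rapidly. If the eigenvalues of $L$ grow like a power, the resulting state is a
density matrix on Fock space. For a Fermi field, one lets the function lie
below $1$ instead. For massless fields of every helicity, $L$ can be taken to
be the harmonic oscillator in four variables.

Several ingredients are borrowed. The oscillator description of massless
particles and its conformal meaning are classical \cite{MT,JV}, and the idea of
using the conformal Hamiltonian for these fields is that of \cite{BDL,LMPR}.
Locality for small times is converted into a rapidly decreasing function of a
Hamiltonian already in \cite{BW,BDF}. The step from a product state to a type
I factor is the usual one \cite{B74,DAL,DL}; cf.\ \cite{Su} for fermions.
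Closest to our construction is the work of Sanders \cite{Sa}, who found
stationary quasi-free states of the massive scalar field that are separable
beyond a given distance. Those states are homogeneous, and so are not density
matrices on Fock space. We have not found the state of Proposition
\ref{prop:product} in the literature.

Apart from locality and the Reeh-Schlieder property, we quote only the three
general facts listed in Proposition \ref{prop:facts}. The proof occupies
Sects.\ \ref{s:osc}--\ref{s:split}.

\section{Preliminaries}

\subsection{Minkowski spacetime and spinors}

A {\bf region} is a nonempty open subset $O\subset\RR^{1+3}$. We write $O'$
for the set of points spacelike to all of $O$, and call $O$ {\bf causally
closed} if $O''=O$. The notation $O_1\Subset O_2$ means that $\ol{O_1}$ is
compact and contained in $O_2$. The open forward light cone is $V_+$.

We identify $x\in\RR^{1+3}$ with the hermitian $2\times2$ matrix
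$x_0-\vec x\cdot\vec\sigma$, where $\vec\sigma$ are the Pauli matrices. For a
spinor $\lambda\in\CC^2$, the number $\lambda^*x\lambda$ is then the Minkowski
product of $x$ with the lightlike momentum
\[
p(\lambda)=(\lambda^*\lambda,\ \lambda^*\vec\sigma\lambda)\in\partial V_+ .
\]
This momentum determines $\lambda$ up to a phase, and Lebesgue measure on
$\CC^2$ is carried to a multiple of the invariant measure $d^3p/|\vec p\,|$.

\subsection{Real subspaces and second quantization}

Let $\H$ be a complex Hilbert space, with inner product antilinear in the
first entry. Let $\F$ be its Bose or Fermi Fock space, with vacuum $\Omega$,
second quantization functor $\Gamma$, parity $\Theta=\Gamma(-1)$, and fields
$\phi(\xi)=a(\xi)+a^*(\xi)$. {\em Upper signs always refer to the Bose case
and lower signs to the Fermi case.} For a closed real subspace $H\subset\H$ we
use the following notation.

\medskip

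{\bf Bose case.} $R(H)$ is the von Neumann algebra generated by the Weyl
operators $W(\xi)=e^{i\phi(\xi)}$, $\xi\in H$. We put
$H^\circ=\{\eta:\im\ip H\eta=0\}$ and $Z=1$.

\medskip

{\bf Fermi case.} $R(H)$ is the von Neumann algebra generated by the
$\phi(\xi)$, $\xi\in H$. We put $H^\circ=\{\eta:\re\ip H\eta=0\}$, and let $Z$
be the unitary equal to $1$ on even vectors and to $i$ on odd vectors.

\begin{proposition}\label{prop:facts}
\begin{itemize}\itemsep0mm
\item[$(a)$] {\rm\cite{A,Fo}} $R(H)'=ZR(H^\circ)Z^*$.
\item[$(b)$] {\rm\cite[Sects.\ 5.2.4, 5.2.5]{BR}} Let $T$ be a self-adjoint
trace class operator on $\H$ with all eigenvalues in $(0,1)$, and put
$\kappa=(1\pm T)(1\mp T)^{-1}$. Then $\Gamma(T)$ is positive, injective and of
trace class, so that the ideal gas state
\[
\omega_T(X)=\Tr(\Gamma(T)X)/\Tr\Gamma(T)
\]
is faithful, normal and $\Theta$-invariant on $B(\F)$. In the Bose case,
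\begin{equation}\label{eq:bose}
\omega_T(W(\xi))=e^{-\frac12\ip\xi{\kappa\xi}} .
\end{equation}
In the Fermi case, $\omega_T$ obeys Wick's rule with two-point function
\begin{equation}\label{eq:fermi}
\omega_T(\phi(\xi)\phi(\eta))=\re\ip\xi\eta+i\im\ip\xi{\kappa\eta}.
\end{equation}
\item[$(c)$] {\rm\cite[Sect.\ 2.5.4]{BR}} Let $\Omega$ be cyclic and
separating for a von Neumann algebra $\M$. Every normal state of $\M$ is
induced by a unique vector in the natural cone of $(\M,\Omega)$, and this
vector is cyclic if the state is faithful. The cone is preserved by every
unitary that fixes $\Omega$ and normalizes $\M$.
\end{itemize}
\end{proposition}

\subsection{The free field of helicity $h$}

Fix $h\in\{0,\frac12,1,\dots\}$ and put $n=2h$. Let $L^2_m\subset L^2(\CC^2)$
consist of the functions with
$\xi(e^{i\theta}\lambda)=e^{im\theta}\xi(\lambda)$. The spaces $L^2_n$ and
$L^2_{-n}$ carry the two massless representations of helicity $\pm h$: a
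translation $a$ acts as multiplication by $e^{i\lambda^*a\lambda}$, and
$A\in\mathrm{SL}(2,\CC)$ by the substitution $\lambda\mapsto A^*\lambda$. The
one-particle space is
\[
\H=L^2_n+L^2_{-n},
\]
with a single summand if $h=0$. We use Bose statistics for even $n$ and Fermi
statistics for odd $n$.

The free field of helicity $h$ is a symmetric spinor
$\Phi_{\alpha_1\dots\alpha_n}(x)$, cf.\ \cite[Sect.\ 5.9]{We}. Applied to the
vacuum, it and its adjoint create the improper wave functions
\[
\lambda_{\alpha_1}\cdots\lambda_{\alpha_n}\,e^{i\lambda^*x\lambda}
\qquad\text{and}\qquad
\bar\lambda_{\alpha_1}\cdots\bar\lambda_{\alpha_n}\,e^{i\lambda^*x\lambda}.
\]
For integer $h>0$, $\Phi$ and $\Phi^*$ are the combinations $E\pm iB$ of the
electric and magnetic parts of the field strength. The hermitian components of
the field are thus labelled by the finite-dimensional real vector space
\[
\Q=\{\re q:\ q\text{ a holomorphic homogeneous polynomial of degree $n$ on }\CC^2\}.
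\]
Smearing with $f\in C_c^\infty(\RR^{1+3},\Q)$ gives the operator
$\phi(\xi_f)$, where
\begin{equation}\label{eq:xif}
\xi_f=\int e_{x,f(x)}\,d^4x,\qquad
e_{x,v}(\lambda):=e^{i\lambda^*x\lambda}\,v(\lambda).
\end{equation}
Note that $f\mapsto\xi_f$ is continuous into the Schwartz space of $\CC^2$,
because $p_0(\lambda)=|\lambda|^2$. The local subspaces and algebras are
\[
H(O)=\ol{\{\xi_f:f\in C_c^\infty(O,\Q)\}},\qquad \A(O)=R(H(O)).
\]
This is the net generated by the field, denoted $\A_h$ in
\cite[Sect.\ 4]{LMPR}. As for every free Wightman field \cite{SW}, one has:
\begin{itemize}\itemsep0mm
\item {\it Locality}: $H(O_1)\subset H(O_2)^\circ$ if $O_1\subset O_2'$;
\item {\it Reeh-Schlieder property}: $\Omega$ is cyclic for $\A(O)$, for every
region $O$.
\end{itemize}

\section{The oscillator and the local subspaces}\label{s:osc}

Write $\partial_\alpha=\partial/\partial\lambda_\alpha$. The operator
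\[
L=|\lambda|^2-\partial_1\bar\partial_1-\partial_2\bar\partial_2
\]
is the harmonic oscillator $|y|^2-\frac14\nabla^2$ on $\RR^4=\CC^2$. Its
eigenvalues are $k+2$, $k=0,1,\dots$, with multiplicities $\binom{k+3}3$. It
commutes with the phase rotations, so it restricts to a self-adjoint operator
on $\H$, for which
\begin{equation}\label{eq:spec}
L\geq2,\qquad \Tr L^{-5}<\infty .
\end{equation}

\begin{proposition}\label{prop:flow}
If $O_1\Subset O_2$, there is $\delta>0$ such that
$e^{itL}H(O_1)\subset H(O_2)$ for $|t|<\delta$.
\end{proposition}
\begin{proof}
For hermitian $x$, let
$(D_xv)(\lambda)=\frac d{ds}v(\lambda+sx\lambda)|_{s=0}$. This operator maps
$\Q$ into itself. Every $v\in\Q$ satisfies
$\partial_\alpha\bar\partial_\alpha v=0$, while
$\bar\partial_\alpha(\lambda^*x\lambda)=(x\lambda)_\alpha$ and
$\partial_\alpha(\lambda^*x\lambda)=\ol{(x\lambda)_\alpha}$. The product rule
therefore gives
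\begin{equation}\label{eq:key}
iL\,e_{x,v}=e^{i\lambda^*x\lambda}
\big(i\lambda^*(1+x^2)\lambda\cdot v+(\tr x+D_x)v\big).
\end{equation}
The right-hand side is the derivative of $e_{x,v}$ along the solutions of the
ordinary differential equations
\begin{equation}\label{eq:ode}
\dot x=1+x^2,\qquad \dot v=(\tr x+D_x)v
\end{equation}
on $\RR^{1+3}\times\Q$. By compactness, there is $\delta>0$ such that for
$|t|<\delta$ the flow $x\mapsto x_t$ of the first equation maps $O_1$
diffeomorphically onto an open subset of $O_2$. The second equation is linear,
so its solutions exist for the same times.

Given $f\in C_c^\infty(O_1,\Q)$, let $(x_t,f_t(x))$ solve \eqref{eq:ode} with
initial value $(x,f(x))$, and put
\[
\xi(t)=\int_{O_1}e_{x_t,f_t(x)}\,d^4x .
\]
The substitution $y=x_t$ shows that $\xi(t)=\xi_{g_t}$, where
$g_t\in C_c^\infty(O_2,\Q)$ depends smoothly on $t$. So $\xi(t)$ is a smooth
curve of Schwartz functions lying in $H(O_2)$. By \eqref{eq:key}, it satisfies
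$\dot\xi=iL\xi$, and hence $e^{itL}\xi_f=\xi(t)\in H(O_2)$. The vectors
$\xi_f$ are dense in $H(O_1)$.
\end{proof}

\section{An explicit product state}\label{s:product}

We need two smoothed sign functions, one for each statistics. Our convention
for the Fourier transform is $\wh G(s)=\int G(t)e^{its}dt$.

\begin{lemma}\label{lem:kappa}
For every $\delta>0$ there are bounded continuous functions
$\kappa_\pm:\RR\to\RR$ such that
\begin{itemize}\itemsep0mm
\item[$(i)$] $i\kappa_\pm=\wh G_\pm$ for real distributions $G_\pm$ with
compact support in $(-\delta,\delta)$;
\item[$(ii)$] $0<\kappa_-(s)<1<\kappa_+(s)$ for $s\geq1$;
\item[$(iii)$] $\kappa_\pm(s)-1=O(s^{-N})$ as $s\to+\infty$, for every $N$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $g=g_0*g_0$, where $g_0\neq0$ is a real even test function supported in
$(-\delta/6,\delta/6)$. Then $\wh g=(\wh g_0)^2$ is even, nonnegative, analytic
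and rapidly decreasing. Normalize it by $\int_0^\infty\wh g=1$, and put
\[
\kappa_-(s)=\int_0^s\wh g(u)\,du=\int g(t)\,\frac{\sin ts}t\,dt .
\]
This function is odd and strictly increasing, and tends rapidly to $1$.
Moreover $i\kappa_-=\wh G_-$, where $G_-$ is the principal value of $g(t)/t$,
supported in $(-\delta/3,\delta/3)$.

Now let $c=1/\kappa_-(1)$ and
$\kappa_+=\kappa_-+c\,\kappa_-(1-\kappa_-^2)$. Since
$i\kappa_+=(1+c)\,i\kappa_-+c\,(i\kappa_-)^3$, property $(i)$ holds with
$G_+=(1+c)G_-+c\,G_-*G_-*G_-$. The other two properties follow from
\[
\kappa_+-1=(1-\kappa_-)\big(c\,\kappa_-(1+\kappa_-)-1\big),
\]
because $c\,\kappa_-(s)\geq1$ for $s\geq1$.
\end{proof}

The next proposition holds for any one-particle space and either statistics.

\begin{proposition}\label{prop:product}
Let $H,K\subset\H$ be closed real subspaces, and let $L\geq1$ be self-adjoint
with $\Tr L^{-N}<\infty$ for some $N$. Suppose that $e^{itL}H\subset K$ for
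$|t|<\delta$, where $\delta>0$. Put
\[
\kappa=\kappa_\pm(L),\qquad T=|\kappa-1|\,(\kappa+1)^{-1}.
\]
Then $\omega_T$ is a faithful, normal, $\Theta$-invariant state on $B(\F)$, and
\begin{equation}\label{eq:product}
\omega_T(AB)=\omega_T(A)\,\omega_T(B),\qquad A\in R(H),\ B\in R(K^\circ).
\end{equation}
\end{proposition}
\begin{proof}
By $(ii)$, the eigenvalues of $T$ lie in $(0,1)$ and
$(1\pm T)(1\mp T)^{-1}=\kappa$. By $(iii)$, $T$ is bounded by a multiple of
$L^{-N}$, so it is of trace class. Thus Proposition \ref{prop:facts}$(b)$
applies.

Let $\chi$ be a real test function with integral $1$, and
$\chi_\eps(t)=\eps^{-1}\chi(t/\eps)$. For small $\eps>0$, the real test
function $G_\pm*\chi_\eps$ is supported in $(-\delta,\delta)$. Hence, for
$\xi\in H$,
\[
i\kappa\,\wh\chi(\eps L)\,\xi=\int(G_\pm*\chi_\eps)(t)\,e^{itL}\xi\,dt\ \in\ K .
\]
Letting $\eps\to0$, we get $i\kappa\xi\in K$. Also $\xi\in K$, by the
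hypothesis at $t=0$.

Now let $\xi\in H$ and $\eta\in K^\circ$. In the Bose case, these two
relations give $\re\ip\xi{\kappa\eta}=0$ and $\im\ip\xi\eta=0$. So by
\eqref{eq:bose},
\[
\omega_T(W(\xi)W(\eta))=\omega_T(W(\xi+\eta))
=\omega_T(W(\xi))\,\omega_T(W(\eta)).
\]
In the Fermi case, they give $\im\ip\xi{\kappa\eta}=0$ and $\re\ip\xi\eta=0$,
so $\omega_T(\phi(\xi)\phi(\eta))=0$ by \eqref{eq:fermi}. If $A$ and $B$ are
monomials in the fields, every Wick pairing that links $A$ to $B$ therefore
drops out of $\omega_T(AB)$, and the remaining pairings sum to
$\omega_T(A)\omega_T(B)$. In both cases \eqref{eq:product} follows by
linearity and normality, first in $A$ and then in $B$.
\end{proof}

\section{Split property for finite helicity fields}\label{s:split}

\begin{definition}\label{def:split}
(Split property) \cite{DL}, \cite[Def.\ 5.1]{LMPR}. An inclusion
$\N\subset\M$ of von Neumann algebras is {\em standard} for $\Omega$ if this
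vector is cyclic and separating for each of $\N$, $\M$ and $\N'\cap\M$. It is
{\em split} if some type I factor lies between $\N$ and $\M$. A net $\A$ has
the {\em split property} if $\A(O_1)\subset\A(O_2)$ is standard for the vacuum
and split whenever $O_1\Subset O_2$ are bounded causally closed regions.
\end{definition}

For double cones the following lemma is evident.

\begin{lemma}\label{lem:collar}
If $O_1\Subset O_2$ and $O_2$ is causally closed, then $O_2$ contains a region
$O_3$ spacelike to $O_1$.
\end{lemma}
\begin{proof}
The sets $J_\pm=\ol{O_1}\pm\ol{V_+}$ are closed, and $J_+\cap J_-$ is compact.
A point that is causally related to a point of $J_+\cap J_-$ lies in
$J_+\cup J_-$, and so not in $O_2'$. Hence $J_+\cap J_-\subset O_2''=O_2$.

Choose $z\in J_+\cap J_-$ with maximal coordinate $z_1$. For small $\eps>0$,
the segment $\{z+(t,\eps,0,0):|t|\leq\eps\}$ lies in $O_2$. It joins $J_-$ to
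$J_+$ and misses $J_+\cap J_-$. Being connected, it is not contained in
$J_+\cup J_-$. So we may take $O_3=O_2\setminus(J_+\cup J_-)$.
\end{proof}

\begin{theorem}\label{thm:main}
For every $h\in\{0,\frac12,1,\dots\}$, the free massless field of helicity $h$
has the split property.
\end{theorem}
\begin{proof}
Let $O_1\Subset O_2$ be as in Definition \ref{def:split}, and $O_3$ as in Lemma
\ref{lem:collar}. Put $H=H(O_1)$, $K=H(O_2)$ and $\M=R(H)\vee R(K^\circ)$.
Since $H(O_3)\subset H^\circ\cap K$, the algebra $Z\A(O_3)Z^*$ commutes with
$\M$. By the Reeh-Schlieder property for $O_1$ and $O_3$, the vacuum is cyclic
and separating for $\M$.

\medskip

{\it The type I factor.} By \eqref{eq:spec} and Proposition \ref{prop:flow},
the state $\omega_T$ of Proposition \ref{prop:product} is available. Let
$\Psi$ be the vector in the natural cone that induces $\omega_T|_\M$. By
Proposition \ref{prop:facts}$(c)$, it is cyclic for $\M$, and
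$\Theta\Psi=\Psi$ by uniqueness. In particular $Z\Psi=\Psi$.

Consider the commuting algebras
\[
\N_1=\A(O_1)=R(H),\qquad \N_2=\A(O_2)'=ZR(K^\circ)Z^* .
\]
If $B\in R(K^\circ)$ is even or odd, then $ZBZ^*\Psi$ equals $B\Psi$ or
$iB\Psi$. So \eqref{eq:product} says that $\Psi$ induces a product state on
$\N_1$ and $\N_2$. Moreover, $\N_1\N_2\Psi$ has the same span as
$R(H)R(K^\circ)\Psi$. This span is dense, because $R(H)R(K^\circ)$ spans a
weakly dense $*$-subalgebra of $\M$. With $\F_j=\ol{\N_j\Psi}$, the formula
\[
Y A_1A_2\Psi=A_1\Psi\otimes A_2\Psi,\qquad A_j\in\N_j,
\]
thus defines a unitary $Y:\F\to\F_1\otimes\F_2$, which carries each $\N_j$ to
its action on the $j$-th factor. The type I factor
$\B=Y^*(B(\F_1)\otimes1)Y$ contains $\N_1$ and commutes with $\N_2$. Hence
$\A(O_1)\subset\B\subset\A(O_2)$.

\medskip

{\it Standardness.} The vacuum is cyclic for $\A(O_1)$, and it is separating
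for $\A(O_2)$ because $O_2'$ contains a region. It remains to see that it is
cyclic for $\A(O_1)'\cap\A(O_2)$. In the Bose case this algebra contains
$\A(O_3)$, and we are done.

In the Fermi case we show, equivalently, that $\Omega$ is separating for
$\N_1\vee\N_2$. An element $X$ of this algebra commutes with the even part of
$\A(O_3)$. So if $X\Omega=0$, then $X$ annihilates all even vectors, and in
particular $\Psi$. But $\Psi$ is separating for $\N_1$ and for $\N_2$, so
$Y\Psi=\Psi\otimes\Psi$ is separating for $Y(\N_1\vee\N_2)Y^*$. Hence $X=0$.
\end{proof}

\section{Outlook}

The oscillator $L$ is twice the conformal Hamiltonian, cf.\ \cite{MT}, and the
first equation in \eqref{eq:ode} is the conformal time flow. On $L^2_n$, the
eigenvalue $h+j+1$ of $\frac12L$ has multiplicity $(j+1)(2h+j+1)$, in agreement
with the decomposition in \cite[Cor.\ 4.3]{LMPR}. Our proof uses neither this
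identification nor the exact multiplicities. That decomposition and the
$L^2$-nuclearity obtained in \cite{LMPR} are of independent interest, see
\cite{MR} for an application of the former, and we have not reproved them.

Proposition \ref{prop:product} does not require $e^{itL}$ to be a symmetry of
the net, nor even to act by point transformations. It would be interesting to
find an equally simple $L$ for massive fields. The ordinary Hamiltonian will
not do, since its spectrum is continuous and $T$ would not be of trace class.

\end{document}
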